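\documentclass[11pt,a4paper]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[margin=2cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\dist}{{\rm dist}}

\begin{document}

\title{On the monotonicity of the R\'enyi entropy of order $(0,1)$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The monotonicity theorem of Artstein, Ball, Barthe and Naor is extended to powers of the R\'enyi entropy power of every order $r\in(0,1)$, for arbitrary densities on $\R^n$. The optimal exponent is within an absolute factor of $\max\{1,n(1-r)/2r\}$, and is asymptotic to this quantity both as $r\to1$ and as $n\to\infty$. For identically distributed summands and $n\ge 35/(1-r)$ it is exactly $n(1-r)/2r$: the sequence $\|f^{*k}\|_r/k$ is non-decreasing for every probability density $f$.
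\end{abstract}

\section{Introduction}

For a random vector $X$ with density $f$ on $\R^n$ and $r\in(0,\infty)\setminus\{1\}$, the R\'enyi entropy and the R\'enyi entropy power of order $r$ are
\begin{equation}
h_r(X)=\frac1{1-r}\log\int_{\R^n}f^r(x)\,dx,\qquad N_r(X)=e^{\frac2n h_r(X)}.
\end{equation}
At $r=1$ one uses the Shannon entropy $h$, with entropy power $N$. The entropy power inequality (EPI) says that $N(X+Y)\ge N(X)+N(Y)$ for independent $X$ and $Y$, provided the entropies exist.

Let $S_k$ be a sum of $k$ i.i.d.\ random vectors. The EPI compares $S_{2k}$ with $S_k$, but it does not show that $N(S_k)/k$ increases at each step. That question, known as Shannon's problem, was settled in 2004 by Artstein, Ball, Barthe and Naor \cite{ABBN}. For independent $X_1,\dots,X_m$ they proved the case $r=\alpha=1$ of the inequality
\begin{equation}\label{eq:ABBN}
N_r^\alpha(X_1+\dots+X_m)\ \ge\ \frac1{m-1}\sum_{j=1}^m N_r^\alpha\Big(\sum_{i\ne j}X_i\Big).
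\end{equation}
For i.i.d.\ summands \eqref{eq:ABBN} reads
\begin{equation}\label{eq:mono}
\frac{N_r^\alpha(S_{k+1})}{k+1}\ \ge\ \frac{N_r^\alpha(S_k)}{k},\qquad k\ge1.
\end{equation}
Further proofs and extensions were found by Madiman and Barron \cite{MB}, Tulino and Verd\'u \cite{TV} and, for \eqref{eq:mono}, Courtade \cite{Cou}. These arguments integrate an inequality for the Fisher information or the mean square error along a Gaussian perturbation.

Bobkov, Madiman and Wang \cite{BMW} proposed to carry monotonicity to other orders, through conjectured fractional forms of the Young and Brunn--Minkowski inequalities. At order $0$, Fradelizi, Madiman, Marsiglietti and Zvavitch \cite{FMMZ} showed that the conjectured monotonicity fails for non-convex sets in dimension $n\ge12$.

Much more is known for $m=2$. For $r>1$, R\'enyi EPIs with a multiplicative constant are due to Bobkov and Chistyakov \cite{BC} and Ram and Sason \cite{RS}. The form with an exponent $\alpha$ is due to Bobkov and Marsiglietti \cite{BM} and Li \cite{Li}. For $r\in(0,1)$, Marsiglietti and Melbourne \cite{MM} proved both forms for log-concave vectors, and Rioul \cite{Rio} gave a transport proof. Wu and Li \cite{WL} recently showed that these log-concave constants are the best dimension-free ones. Li, Marsiglietti and Melbourne \cite{LMM} treated $s$-concave densities, and showed that without convexity no multiplicative constant works for all dimensions and all numbers of summands. The positive results just listed for $r<1$ use convexity to compare entropies of different orders. Iterating them gives \eqref{eq:mono} only for $k=1$.

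We prove \eqref{eq:ABBN} for all $r\in(0,1)$ and all $m$, with no convexity or moment assumption. Throughout, $r\in(0,1)$ and
\begin{equation}
\rho=\frac r{1-r},\qquad \alpha_0=\frac n{2\rho}=\frac{n(1-r)}{2r},\qquad\text{so that}\qquad N_r^{\alpha_0}(X)=\|f\|_r=\Big(\int f^r\Big)^{1/r}.
\end{equation}
The value $+\infty$ is allowed. The first result is a sharp form of \eqref{eq:mono}.

\begin{theorem}\label{thm:iid}
Let $r\in(0,1)$ and $n\ge\max\{35,13\rho\}$. For every probability density $f$ on $\R^n$,
\begin{equation}\label{eq:iid}
\frac{\|f^{*(k+1)}\|_r}{k+1}\ \ge\ \frac{\|f^{*k}\|_r}{k},\qquad k\ge1.
\end{equation}
That is, \eqref{eq:mono} holds with $\alpha=\alpha_0$. For each $k$, it fails for some $f$ whenever $0<\alpha<\alpha_0$.
\end{theorem}

Equivalently, $h_r(S_k/k^{\rho/n})$ is non-decreasing in $k$, and the power $\rho/n$ cannot be increased. The hypothesis holds if $r\le1-35/n$. Some condition of this kind is needed, since Gaussian densities violate \eqref{eq:iid} when $n<2\rho$, that is, when $r>n/(n+2)$.

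The second result covers all dimensions and arbitrary summands. Let $\alpha_{opt}(r,n)$ be the infimum of the $\alpha>0$ for which \eqref{eq:ABBN} holds for all $m\ge2$ and all independent random vectors with densities on $\R^n$. Adding an independent vector cannot decrease $N_r$, so \eqref{eq:ABBN} remains true when $\alpha$ is increased.

\begin{theorem}\label{thm:general}
For every $r\in(0,1)$ and $n\ge1$,
\begin{equation}\label{eq:bounds}
\max\{1,\alpha_0\}\ \le\ \alpha_{opt}(r,n)\ \le\ 10^4\max\{1,\alpha_0\}.
\end{equation}
\end{theorem}

In particular, the exponent must grow linearly with the dimension once log-concavity is dropped. The lower bound in \eqref{eq:bounds} is asymptotically exact in two regimes, the first of which returns the exponent of \cite{ABBN}.

\begin{theorem}\label{thm:limits}
For fixed $n$, we have $\alpha_{opt}(r,n)\to1$ as $r\to1$. For fixed $r\in(0,1)$,
\begin{equation}
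\alpha_{opt}(r,n)=\big(1+O(n^{-1/2})\big)\,\frac{n(1-r)}{2r}\qquad\text{as }n\to\infty.
\end{equation}
\end{theorem}

The proofs do not use Young's inequality or a comparison between orders. We write $\|f\|_r$ as the second moment of a Hilbert space valued function of the sum, and apply the Efron--Stein inequality to that function. This step takes the place of the variance drop lemma applied to the score in \cite{ABBN,MB}. It loses the squared mean of the function. In Theorem~\ref{thm:iid} the loss is recovered in full from Shannon's EPI, applied at each level of the density. In Theorems~\ref{thm:general} and~\ref{thm:limits} the function is built from a transport map, which keeps its variance large. The idea of transporting the normalized density $f^r$ to a Gaussian is taken from Rioul \cite{Rio}.

\section{Preliminaries}

We write $D(\cdot\|\cdot)$ for relative entropy, $I$ for mutual information, and $|\cdot|$ for Euclidean and Hilbert norms. To a density $F$ with $\|F\|_r<\infty$ we attach its \emph{escort density} $\mu$ and its \emph{weight} $\varphi$, the latter defined on $\{F>0\}$:
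\begin{equation}\label{eq:escort}
\mu=\frac{F^r}{\int F^r},\qquad \varphi=\mu^{-1/\rho}.\qquad\text{Then}\qquad F\varphi=\|F\|_r\,\mu .
\end{equation}
We use the reverse H\"older inequality, as in \cite{WM}. If a density $G$ vanishes almost everywhere outside a set $\Omega$, and $\psi>0$ almost everywhere on $\Omega$, then
\begin{equation}\label{eq:holder}
\|G\|_r\le\Big(\int_\Omega G\psi\Big)\Big(\int_\Omega\psi^{-\rho}\Big)^{1/\rho}.
\end{equation}
We also use the Efron--Stein inequality \cite{ES,Ste}. Let $H,H_1,\dots,H_m$ be square integrable functions of independent variables $X_1,\dots,X_m$, with values in a separable Hilbert space. If $H_j$ does not depend on $X_j$ for each $j$, then
\begin{equation}\label{eq:ES}
\E|H-\E H|^2\le\sum_{j=1}^m\E|H-H_j|^2 .
\end{equation}
The Hilbert space case follows from the scalar case by summing over an orthonormal basis.

The first lemma describes the effect of adding one summand.

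\begin{lemma}\label{lem:tilt}
Let $W$ and $X$ be independent. Suppose that $W$ has density $F_0$, and that the density $F$ of $S=W+X$ satisfies $A=\|F\|_r<\infty$. Then $A_0=\|F_0\|_r\le A$. Let $\mu_0,\varphi_0$ and $\mu,\varphi$ be attached to $F_0$ and $F$, and put
\begin{equation}
dQ=\frac{\varphi_0(W)}{A_0}\,d\PP,\qquad s=\log\frac{\varphi(S)}{\varphi_0(W)} .
\end{equation}
Under $Q$ the vectors $W$ and $X$ are independent, $W$ has density $\mu_0$, and the law of $X$ is unchanged. Moreover $s$ is $Q$-integrable, and
\begin{equation}\label{eq:tilt}
\E_Qe^s=\frac A{A_0},\qquad
0\le\rho\,\E_Qs=\int D\big(\mu_0\,\|\,\mu(\cdot+y)\big)\,\PP(X\in dy)\le\rho\log\frac A{A_0}.
\end{equation}
\end{lemma}

\begin{proof}
By concavity $F^r\ge\E F_0^r(\cdot-X)$, so $A_0\le A$. The description of $Q$ and the value of $\E_Qe^s$ follow from \eqref{eq:escort}. Since $\rho s=\log(\mu_0(W)/\mu(W+X))$, we have $\E_Qe^{-\rho s}\le1$. Hence $s$ is integrable, and $\rho\,\E_Qs$ is the stated average of relative entropies. The last bound is Jensen's inequality.
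\end{proof}

For a density $p$ on $\R^n$, let $T_p$ be the Knothe--Rosenblatt map to the standard Gaussian measure. If $\xi$ has density $p$ and $\Phi$ is the standard normal distribution function, its $i$-th coordinate is
\[
T_{p,i}(x)=\Phi^{-1}\big(\PP(\xi_i\le x_i\mid \xi_1=x_1,\dots,\xi_{i-1}=x_{i-1})\big).
\]
The vector $T_p(\xi)$ is standard Gaussian, and $T_{p(\cdot+y)}(x)=T_p(x+y)$. The next lemma is Talagrand's inequality with a free scaling parameter, as in the dimensional refinements of \cite{BGG}.

\begin{lemma}\label{lem:talagrand}
Let $p,q$ be densities on $\R^n$ with $D(p\|q)<\infty$. For every $c>0$,
\begin{equation}\label{eq:talagrand}
\E_p|T_q|^2-2c\,\E_p\langle T_p,T_q\rangle+n+2n\log c\le2D(p\|q).
\end{equation}
In particular, $\E_p|T_p-T_q|^2\le2D(p\|q)$.
\end{lemma}

\begin{proof}
Talagrand's inequality \cite{Tal} states that $W_2^2(\nu,\gamma)\le2D(\nu\|\gamma)$, where $\gamma$ is the standard normal law and $W_2$ is the quadratic Wasserstein distance. Let $\xi$ have density $p$ and condition on $\xi_1,\dots,\xi_{i-1}$. Let $D_i$ be the relative entropy between the corresponding conditional laws of the $i$-th coordinate under $p$ and $q$.

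The variable $\zeta=T_{p,i}(\xi)$ is standard normal. By data processing, the law of $\tau=T_{q,i}(\xi)$ satisfies $D(\tau\|\gamma)\le D_i$. Both variables are non-decreasing functions of $\xi_i$, so $(c\tau,\zeta)$ is an optimal coupling. Therefore
\[
\E(c\tau-\zeta)^2\le2D(c\tau\|\gamma)\le2D_i-2\log c+(c^2-1)\E\tau^2 .
\]
Expand the square, average, and sum over $i$ using the chain rule for relative entropy.
\end{proof}

Two elementary estimates are proved in the appendix.

\begin{lemma}\label{lem:calculus}
Let $K(s)=(1+|s|/4)e^{-|s|/4}$ and $d(s)=e^{-|s|}+|s|-1$. For all $s\in\R$,
\begin{equation}
2\big(e^{s/2}K(s)-1\big)\ge s+\tfrac38\,d(s).
\end{equation}
\end{lemma}

For $R>0$ define the map
\begin{equation}
v_R(x)=\frac{(R,x)}{\sqrt{R^2+|x|^2}}
\end{equation}
from $\R^n$ to the unit sphere of $\R^{n+1}$. It is $1/R$-Lipschitz. With $G$ standard Gaussian in $\R^n$ and $t>0$, put
\begin{equation}
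L(R,t)=\sup_\ell\Big(\E\,\dist(v_R(G),\ell)^{-2t}\Big)^{1/t},
\end{equation}
where $\ell$ ranges over the lines through the origin of $\R^{n+1}$.

\begin{lemma}\label{lem:smallball}
{\rm(a)} If $p>1$ and $0<t\le n/(2p)$, then $L(\sqrt n,t)\le L_p:=100\,(p/(p-1))^{2p}$.

{\rm(b)} For fixed $t>0$, we have $L(n^{1/4},t)=1+O(n^{-1/2})$ as $n\to\infty$.
\end{lemma}

\section{Proof of Theorem \ref{thm:iid}}

Let $X_1,\dots,X_{k+1}$ be i.i.d.\ with density $f$. We may assume that $\|f^{*(k+1)}\|_r<\infty$. We use the notation of Lemma~\ref{lem:tilt} with $W=S_k$ and $X=X_{k+1}$. Inequality \eqref{eq:iid} is then equivalent to
\begin{equation}\label{eq:goal}
A\le(k+1)(A-A_0).
\end{equation}

Let $q(u)=\frac12e^{-|u|/4}$, and for $a>0$ define $\Gamma(a)=\sqrt a\,q(\cdot-\log a)\in L^2(\R)$. Since $\int q(u)q(u-s)\,du=K(s)$,
\begin{equation}\label{eq:kernel}
|\Gamma(a)|^2=a,\qquad\langle\Gamma(a),\Gamma(a')\rangle=\sqrt{aa'}\,K\big(\log(a/a')\big).
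\end{equation}
Set
\begin{equation}
C=\E\big|\Gamma(\varphi(S))-\Gamma(\varphi_0(W))\big|^2,\qquad b_0=\E\,\Gamma(\varphi_0(W)).
\end{equation}
The next two propositions together give \eqref{eq:goal}.

\begin{proposition}\label{prop:upper}
We have $A\le(k+1)\big(C+|b_0|^2/k\big)$.
\end{proposition}

\begin{proof}
Let $H=\Gamma(\varphi(S))$ and $b=\E H$, so that $\E|H|^2=A$. Apply \eqref{eq:ES} with $H_j=\Gamma(\varphi_0(S-X_j))+b-b_0$. By symmetry,
\[
A-|b|^2\le(k+1)\big(C-|b-b_0|^2\big).
\]
Now add the elementary inequality $|b|^2\le(1+1/k)|b_0|^2+(k+1)|b-b_0|^2$.
\end{proof}

\begin{proposition}\label{prop:lower}
If $n\ge13\max\{\rho,8/3\}$, then $A-A_0\ge C+|b_0|^2/k$.
\end{proposition}

\begin{proof}
By \eqref{eq:kernel}, $C=A+A_0-2A_0\E_Q[e^{s/2}K(s)]$. Both $\E_Qs$ and $\E_Qd(s)$ are non-negative, so Lemma~\ref{lem:calculus} gives
\begin{equation}\label{eq:surplus}
A-A_0-C=2A_0\,\E_Q\big[e^{s/2}K(s)-1\big]\ge\frac{A_0\,\E_Q[\rho s+d(s)]}{\max\{\rho,8/3\}} .
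\end{equation}

We first bound the last expectation from below by a mutual information. Let $\lambda(u)=\frac12e^{-|u|}$. Let $(Z,U)$ be independent of all the $X_i$, with joint density $\mu_0(z)\lambda(u-\log\varphi_0(z))$. Thus $U$ is a noisy observation of the level of $F_0$ at $Z$. The relative entropy between two translates of $\lambda$ at distance $|s|$ equals $d(s)$. Hence $\E_Q[\rho s+d(s)]$ is the relative entropy of the conditional law of $(Z+X,U)$ given $X$ with respect to the fixed density $\mu(z)\lambda(u-\log\varphi(z))$, averaged over $X$. Mutual information is the minimum of such averages over the reference law, so
\begin{equation}\label{eq:info1}
\E_Q[\rho s+d(s)]\ge I(X;Z+X,U).
\end{equation}

Next we pass from one summand to $k$ summands, by the submodularity argument of \cite{KV,Mad}. Conditioning on variables independent of $X_j$ cannot decrease the information about $X_j$. Data processing and the chain rule therefore give
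\begin{align}
I(W;Z+W,U)&\le\sum_{j=1}^kI(X_j;Z+W,U\mid X_1,\dots,X_{j-1})\nonumber\\
&\le\sum_{j=1}^kI\big(X_j;Z+W,U\mid (X_i)_{i\le k,\,i\ne j}\big)=k\,I(X;Z+X,U).\label{eq:info2}
\end{align}

We now estimate the left side one level at a time. By \eqref{eq:escort}, the density of $U$ and the conditional density of $Z$ given $U=u$ are
\begin{equation}\label{eq:pu}
p(u)=\frac{\E\big[\varphi_0(W)\lambda(u-\log\varphi_0(W))\big]}{A_0},\qquad
\omega_u=\frac{F_0\,\varphi_0\,\lambda(u-\log\varphi_0)}{A_0\,p(u)} .
\end{equation}
On $\{F_0>0\}$ the density $\omega_u$ lies between two constant multiples of $\min\{F_0,F_0^{2r-1}\}$. Hence $\omega_u|\log\omega_u|$ is at most a constant multiple of $F_0^r$, and $\omega_u$ has finite Shannon entropy. If $Z_u,Z_u'$ are independent with density $\omega_u$, the EPI gives
\[
I(Z_u';Z_u+Z_u')\ge\frac n2\log2,
\]
because this information is either infinite or equal to $h(Z_u+Z_u')-h(Z_u)$.

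Since $a\lambda(u-\log a)\le e^u/2$ for all $a>0$, we have
\[
F_0\ge t_u\,\omega_u,\qquad t_u=2A_0\,p(u)e^{-u}.
\]
So $F_0$ is a mixture in which $\omega_u$ has weight $t_u\le1$. For a fixed channel, mutual information is a non-negative concave function of the input law. Applying this to the channel that adds $Z_u$, and recalling that $W$ is independent of $(Z,U)$, we get
\begin{equation}\label{eq:info3}
I(W;Z+W,U)=\int I(W;Z+W\mid U=u)\,p(u)\,du\ge\frac n2\log2\int t_u\,p(u)\,du .
\end{equation}

It remains to compare the last integral with $|b_0|^2$. Define a finite measure $\sigma$ on $\R$ and a function $\chi$ by
\[
\sigma(B)=\E\big[\sqrt{\varphi_0(W)}\,\mathbf 1_{\{\log\varphi_0(W)\in B\}}\big],\qquad \chi(u)=e^{-u/2}\lambda(u).
\]
Then $b_0=q*\sigma$, and \eqref{eq:pu} says that $A_0p(u)e^{-u/2}=(\chi*\sigma)(u)$. The Fourier transforms satisfy
\[
|\widehat q(\xi)|^2=\frac{1/16}{(\xi^2+1/16)^2}\le\frac9{(\xi^2+9/4)(\xi^2+1/4)}=9\,|\widehat\chi(\xi)|^2 .
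\]
By Plancherel's theorem,
\begin{equation}\label{eq:info4}
A_0\int t_u\,p(u)\,du=2\int(\chi*\sigma)^2\ge\frac29\,|b_0|^2 .
\end{equation}
Combining \eqref{eq:info1}, \eqref{eq:info2}, \eqref{eq:info3} and \eqref{eq:info4}, we obtain
\[
A_0\,\E_Q[\rho s+d(s)]\ge\frac{n\log2}{9}\cdot\frac{|b_0|^2}k\ge\frac n{13}\cdot\frac{|b_0|^2}k .
\]
The claim now follows from \eqref{eq:surplus}.
\end{proof}

Since $13\cdot8/3<35$, this proves \eqref{eq:iid}. The optimality of the exponent is contained in Proposition~\ref{prop:sharp} below.

\section{Proof of Theorem \ref{thm:general}}\label{sec:general}

Here we prove the upper bound. The lower bound is in Section~\ref{sec:lower}.

Let $X_1,\dots,X_m$ be independent with densities, and let $F$ be the density of their sum $S$. We may assume that $\|F\|_r<\infty$, and after a common dilation that $\|F\|_r=1$. For non-empty $J\subset[m]=\{1,\dots,m\}$, let $w(J)\in(0,1]$ be the value of $\|\cdot\|_r$ on the density of $\sum_{i\in J}X_i$. Write $w_j=w([m]\setminus\{j\})$. Inequality \eqref{eq:ABBN} with $\alpha=\beta\alpha_0$ becomes
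\begin{equation}\label{eq:target}
\sum_{j=1}^m\big(1-w_j^\beta\big)\ge1 .
\end{equation}

Apply Lemma~\ref{lem:tilt} with $W=S-X_j$ and $X=X_j$, and call the resulting objects $\mu_j,\varphi_j,Q_j,s_j$. From now on $\varphi$ and $T=T_\mu$ are evaluated at $S$, and $\varphi_j$ and $T_j=T_{\mu_j}$ at $S-X_j$, unless an argument is shown. Note that $\E\varphi=1$ and $\E\varphi_j=w_j$.

\begin{lemma}\label{lem:cost}
Let $v$ be a $b$-Lipschitz map from $\R^n$ to a Euclidean space, with $|v|\le a$. Then
\begin{equation}
\E\big|\sqrt\varphi\,v(T)-\sqrt{\varphi_j}\,v(T_j)\big|^2\le(a^2+2\rho b^2)(1-w_j).
\end{equation}
\end{lemma}

\begin{proof}
By the triangle and Cauchy--Schwarz inequalities, the integrand is at most
\[
\varphi_j\big(a|e^{s_j/2}-1|+b|T-T_j|\big)^2\le(a^2+2\rho b^2)\,\varphi_j\Big((e^{s_j/2}-1)^2+\frac{|T-T_j|^2}{2\rho}\Big).
\]
We have $(e^{s/2}-1)^2\le e^s-1-s$ for all real $s$. Next, condition on $X_j=y$ and apply Lemma~\ref{lem:talagrand} to $\mu_j$ and $\mu(\cdot+y)$. By \eqref{eq:tilt} this gives $\E_{Q_j}|T-T_j|^2\le2\rho\,\E_{Q_j}s_j$. The expectation is therefore at most $(a^2+2\rho b^2)\,w_j\,\E_{Q_j}(e^{s_j}-1)$, and $\E_{Q_j}e^{s_j}=1/w_j$.
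\end{proof}

The next proposition bounds any partial sum in terms of the losses caused by deleting its summands, one at a time, from the full sum.

\begin{proposition}\label{prop:key}
For all $R>0$, $\theta\in(0,1]$ and non-empty $J\subset[m]$,
\begin{equation}\label{eq:key}
w(J)^{1/\theta}\le L(R,\theta\rho)\Big(1+\frac{2\rho}{R^2}\Big)\sum_{j\in J}(1-w_j),
\end{equation}
provided that $L(R,\theta\rho)<\infty$.
\end{proposition}

\begin{proof}
Write $L=L(R,\theta\rho)$, and let $g(z)=\sqrt{\varphi(z)}\,v_R(T(z))$ on $\Omega=\{F>0\}$. Put $Y=\sum_{i\notin J}X_i$ and $e(Y)=\E[g(S)\mid (X_i)_{i\notin J}]$. Apply \eqref{eq:ES} conditionally on $(X_i)_{i\notin J}$, and then Lemma~\ref{lem:cost}. This gives
\begin{equation}\label{eq:condvar}
\E|g(S)-e(Y)|^2\le\Big(1+\frac{2\rho}{R^2}\Big)\sum_{j\in J}(1-w_j).
\end{equation}

Fix a value $y$ of $Y$, and a line $\ell$ through the origin containing $e(y)$. On $\Omega$,
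\[
\psi_y(z):=|g(z)-e(y)|^{2\theta}\varphi(z)^{1-\theta}\ge\varphi(z)\,\dist\big(v_R(T(z)),\ell\big)^{2\theta}.
\]
Since $\varphi^{-\rho}=\mu$ and $T$ maps $\mu$ to the standard Gaussian measure, $\int_\Omega\psi_y^{-\rho}\le L^{\theta\rho}$. For almost every $y$, the conditional density of $S$ given $Y=y$ is carried by $\Omega$, and it is a translate of the density of $\sum_{i\in J}X_i$. So \eqref{eq:holder} yields $w(J)\le L^\theta\,\E[\psi_y(S)\mid Y=y]$. Averaging over $y$ and using H\"older's inequality with $\E\varphi=1$, we find
\[
w(J)\le L^\theta\big(\E|g(S)-e(Y)|^2\big)^\theta .
\]
Now use \eqref{eq:condvar}.
\end{proof}

To finish the proof, let $\beta_1=\max\{1,4\rho/n\}$, and take $\theta=1/\beta_1$ and $R=\sqrt n$. Then $\theta\rho\le n/4$, so Lemma~\ref{lem:smallball}(a) applies with $L_2=1600$. Also $1+2\rho/n\le3\beta_1/2$. With $\beta=4800\beta_1$, inequality \eqref{eq:key} gives
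\[
w(J)^{\beta_1}\le\frac\beta2\sum_{j\in J}(1-w_j).
\]
If $w_j^\beta\ge1/2$, then $1-w_j^\beta\ge\beta w_j^{\beta-1}(1-w_j)\ge\frac\beta2(1-w_j)$. Consequently,
\begin{equation}\label{eq:alternative}
\sum_{j\in J}(1-w_j^\beta)\ge w(J)^{\beta_1}\qquad\text{if }w_j^\beta\ge\tfrac12\text{ for all }j\in J.
\end{equation}
Count the indices with $w_j^\beta<1/2$. If there are none, \eqref{eq:target} is \eqref{eq:alternative} with $J=[m]$. If there is exactly one, say $j=1$, then \eqref{eq:alternative} gives $\sum_{j\ne1}(1-w_j^\beta)\ge w_1^{\beta_1}\ge w_1^\beta$, which is again \eqref{eq:target}. If there are two or more, \eqref{eq:target} is immediate. Thus \eqref{eq:ABBN} holds with
\[
\alpha=\beta\alpha_0=4800\max\{\alpha_0,2\}\le10^4\max\{1,\alpha_0\}.
\]

\section{Lower bound on the optimal exponent}\label{sec:lower}

\begin{proposition}\label{prop:sharp}
Let $r\in(0,1)$, $n\ge1$, $k\ge1$ and $\alpha>0$. If \eqref{eq:mono} holds at this $k$ for every density on $\R^n$, then $\alpha\ge\max\{1,\alpha_0\}$.
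\end{proposition}

\begin{proof}
For Gaussian summands $N_r(S_k)=kN_r(X_1)$, which forces $\alpha\ge1$.

The second example is a summand that is usually very small and occasionally makes a jump. Let $\gamma_t$ be the centered Gaussian density with covariance $t\,\mathrm{Id}$, so that $\int\gamma_t^r=t^{n(1-r)/2}\int\gamma_1^r$. For small $\delta>0$ define $\varepsilon$ by $\varepsilon^{n(1-r)/2}=\delta$, and let $f=(1-\delta)\gamma_\varepsilon+\delta\gamma_1$. Then
\[
f^{*k}=\sum_{i=0}^k\binom ki\delta^i(1-\delta)^{k-i}\,\gamma_{i+(k-i)\varepsilon}.
\]
As $\delta\to0$, the integral of the $r$-th power of the $i$-th term is $O(\delta)$ for $i=0$ and $O(\delta^{2r})$ for $i\ge2$. For $i=1$ it is $(1+o(1))(k\delta)^r\int\gamma_1^r$. The function $t\mapsto t^r$ is increasing and subadditive, so
\[
\|f^{*k}\|_r=(1+o(1))\,k\delta\,\|\gamma_1\|_r .
\]
The same holds for $k+1$. In the limit \eqref{eq:mono} gives $(1+1/k)^{\alpha/\alpha_0}\ge1+1/k$, that is, $\alpha\ge\alpha_0$.
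\end{proof}

Since \eqref{eq:mono} is a special case of \eqref{eq:ABBN}, this completes the proofs of Theorems~\ref{thm:iid} and~\ref{thm:general}.

\section{Proof of Theorem \ref{thm:limits}}

By Proposition~\ref{prop:sharp}, only upper bounds are needed. We keep the notation of Section~\ref{sec:general}.

\begin{proof}[The limit $n\to\infty$]
Take $\theta=1$ and $R=n^{1/4}$ in Proposition~\ref{prop:key}. By Lemma~\ref{lem:smallball}(b), there is $\kappa=1+O(n^{-1/2})$, with $\kappa>1$, such that $w(J)\le\kappa\sum_{j\in J}(1-w_j)$ for all $J$. We check \eqref{eq:target} with $\beta=\kappa^2$. If $w_i^{\beta-1}\le1/\kappa$ for some $i$, then
\[
\sum_{j\ne i}(1-w_j^\beta)\ge\sum_{j\ne i}(1-w_j)\ge\frac{w_i}\kappa\ge w_i^\beta .
\]
Otherwise $1-w_j^\beta\ge\beta w_j^{\beta-1}(1-w_j)\ge\kappa(1-w_j)$ for all $j$, and we use $J=[m]$.
\end{proof}

\begin{proof}[The limit $r\to1$]
Fix $n$ and $\alpha>1$. Put $x_j=w_j^{2\rho/n}=N_r(S-X_j)/N_r(S)$ and $\delta_j=-\log x_j$, so that
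\begin{equation}\label{eq:wdelta}
2\rho(1-w_j)\le2\rho\log(1/w_j)=n\delta_j .
\end{equation}
Suppose that along a sequence $r\to1$ there are counterexamples to \eqref{eq:ABBN}, possibly with varying $m$:
\begin{equation}\label{eq:counter}
\sum_j(1-x_j^\alpha)<1 .
\end{equation}
Below, $o(1)$ refers to this sequence and is uniform in $j$.

\emph{Step 1: the $x_j$ stay away from zero.} Let $x_1$ be the smallest of them. For $j\ne1$, \eqref{eq:counter} forces $x_j^\alpha>1/2$, so $\delta_j\le2(1-x_j^\alpha)$. Thus $\sum_{j\ne1}\delta_j\le2x_1^\alpha$. Fix $p\in(1,\alpha)$. For $r$ near $1$, apply Proposition~\ref{prop:key} with $J=[m]\setminus\{1\}$, $R=\sqrt n$ and $\theta=n/(2p\rho)$. By Lemma~\ref{lem:smallball}(a) and \eqref{eq:wdelta},
\[
x_1^p\le2L_p\sum_{j\ne1}\delta_j\le4L_p\,x_1^\alpha .
\]
Hence $x_j\ge x_0$ for all $j$, and $\sum_j\delta_j\le B$, where $x_0\in(0,1)$ and $B$ depend only on $\alpha$ and $p$.

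\emph{Step 2: the weights tend to one.} By \eqref{eq:wdelta}, $\sum_j(1-w_j)\to0$. Lemma~\ref{lem:cost} with $v=1$ shows that $\sum_j\E(\sqrt\varphi-\sqrt{\varphi_j})^2\to0$. By \eqref{eq:ES} and $\E\varphi=1$, it follows that $\sqrt\varphi\to1$ and $\sqrt{\varphi_j}\to1$ in $L^2(\PP)$, uniformly in $j$. The vector $T$ is standard Gaussian under $\varphi\,d\PP$. Therefore its law under $Q_j$ tends to the standard Gaussian law in total variation, and $\E_{Q_j}|T|^2\ge n-o(1)$.

Fix $R\ge1$ and let $\pi$ be the nearest point projection onto the centered ball of radius $R$ in $\R^n$. Put $g=\sqrt\varphi\,\pi(T)$ and $g_j=\sqrt{\varphi_j}\,\pi(T_j)$. Then $\E g\to0$ and $\E|g_j|^2\le n$. Also $\E|g|^2=\E|\pi(G)|^2=:n_R$, where $n_R\uparrow n$ as $R\to\infty$.

\emph{Step 3: two bounds on the increments.} Fix $\eta>0$. If $\delta_j\le\eta$, then Lemma~\ref{lem:cost} and \eqref{eq:wdelta} give
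\begin{equation}\label{eq:smallj}
\E|g-g_j|^2\le\Big(1+\frac{R^2}{2\rho}\Big)n\delta_j\le(1+o(1))\,e^\eta\,n(1-x_j).
\end{equation}
At most $B/\eta$ indices have $\delta_j>\eta$. For these we apply Lemma~\ref{lem:talagrand} conditionally on $X_j$. By \eqref{eq:tilt}, the right side of \eqref{eq:talagrand} averages to at most $n\delta_j$. The choice $c=1$ shows that $\E_{Q_j}|T|^2\le2n(1+B)$. The choice $c=x_j^{-1/2}$, for which $2n\log c=n\delta_j$, gives
\[
\E_{Q_j}\langle T,T_j\rangle\ge\frac{\sqrt{x_j}}2\big(\E_{Q_j}|T|^2+n\big)\ge n\sqrt{x_j}-o(1).
\]
Furthermore,
\[
\big|\langle T,T_j\rangle-\langle\pi(T),\pi(T_j)\rangle\big|\le|T||T_j|\big(\mathbf 1_{\{|T|>R\}}+\mathbf 1_{\{|T_j|>R\}}\big).
\]
Under $Q_j$ the vector $T_j$ is standard Gaussian. By the H\"older and Markov inequalities, the right side has $Q_j$-expectation $O(R^{-1/2})$, with a constant depending only on $n$ and $B$. By Step 2, $\E\langle g,g_j\rangle=\E_{Q_j}\langle\pi(T),\pi(T_j)\rangle+o(1)$. Expanding the square, we obtain
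\begin{equation}\label{eq:largej}
\E\big|g-\sqrt{x_j}\,g_j\big|^2\le n(1-x_j)+O(R^{-1/2})+o(1).
\end{equation}

\emph{Step 4: conclusion.} Inserting \eqref{eq:smallj} and \eqref{eq:largej} in \eqref{eq:ES} gives
\[
n_R\le e^\eta\,n\,\liminf\sum_j(1-x_j)+\frac B\eta\,O(R^{-1/2}).
\]
Letting $R\to\infty$ and then $\eta\to0$, we get $\liminf\sum_j(1-x_j)\ge1$. On the other hand, convexity gives $1-x^\alpha\ge\frac{1-x_0^\alpha}{1-x_0}(1-x)$ on $[x_0,1]$, and this factor exceeds $1$. This contradicts \eqref{eq:counter}.
\end{proof}

\section{Concluding Remarks}

The two terms in $\max\{1,\alpha_0\}$ correspond to two ways in which a sum can spread. If it spreads by many small steps, as for Gaussians, then $N_r$ grows linearly in the number of summands. If $\int f^r$ is dominated by one rare jump, then $\|\cdot\|_r$ grows linearly. The two exponents agree at $r=n/(n+2)$. Theorem~\ref{thm:iid} shows that rare jumps give exactly the slowest growth once $n(1-r)$ exceeds an absolute constant.

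We have not tried to optimize the constants $35$, $13$ and $10^4$. We do not determine the exact range of $(r,n)$ in which \eqref{eq:iid} holds. For summands with different laws, the exponent $\alpha_0$ is obtained only asymptotically. Equality of the laws is used in \eqref{eq:info2}, where the same escort density must serve for every summand.

Iterating \eqref{eq:ABBN} gives, for $1\le k\le m$ and any admissible $\alpha$,
\[
N_r^\alpha(X_1+\dots+X_m)\ge\binom{m-1}{k-1}^{-1}\sum_{|J|=k}N_r^\alpha\Big(\sum_{i\in J}X_i\Big).
\]
Our arguments do not cover the arbitrary families of subsets that are allowed in \cite{MB} when $r=1$.

\appendix

\section{Proof of Lemma \ref{lem:calculus}}

Let $E(s)=2(e^{s/2}K(s)-1)-s$. The functions $E$ and $d$ vanish at $0$ together with their first derivatives, and $d''(s)=e^{-|s|}$. Direct differentiation gives
\[
E''(s)=\Big(\frac38+\frac s{32}\Big)e^{s/4}\quad(s\ge0),\qquad
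E''(s)=\Big(\frac38+\frac{9|s|}{32}\Big)e^{-3|s|/4}\quad(s\le0).
\]
In both cases $E''\ge\frac38d''$. Integrating twice yields $E\ge\frac38d$.

\section{Proof of Lemma \ref{lem:smallball}}

(a) The map $v_R$ is injective, with Jacobian $R(R^2+|x|^2)^{-(n+1)/2}$. For $R=\sqrt n$, the density of $v_R(G)$ with respect to surface measure is therefore at most
\[
\Big(\frac n{2\pi}\Big)^{n/2}\sup_{y\ge0}e^{-y/2}\Big(1+\frac yn\Big)^{(n+1)/2}\le2\Big(\frac n{2\pi}\Big)^{n/2},
\]
the supremum being attained at $y=1$. The unit ball of $\R^n$ has volume at most $(2\pi e/n)^{n/2}$. So for $\delta\le1/2$, the two caps of points within distance $\delta$ of $\ell$ have total area at most $3(2\pi e/n)^{n/2}\delta^n$. It follows that
\[
\PP\big(\dist(v_R(G),\ell)\le\delta\big)\le6e^{n/2}\delta^n\le(10\delta)^n ,
\]
and the bound $(10\delta)^n$ is trivial for $\delta>1/2$. Hence
\[
\E\,\dist(v_R(G),\ell)^{-n/p}\le\int_0^\infty\min\{1,10^ny^{-p}\}\,dy=\frac p{p-1}\,10^{n/p}.
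\]
This proves the claim for $t=n/(2p)$. Smaller $t$ are covered because $L(R,t)$ is non-decreasing in $t$.

(b) After a rotation of $\R^n$, the line $\ell$ lies in the span of the first two coordinate axes of $\R^{n+1}$. For $R=n^{1/4}$ we then have
\[
1\le\dist(v_R(G),\ell)^{-2}\le1+\frac{\sqrt n+G_1^2}{G_2^2+\dots+G_n^2}.
\]
The numerator and denominator are independent. For fixed $a\ge1$, the numerator has $L^a$ norm $O(\sqrt n)$, and the reciprocal of the denominator has $L^a$ norm $O(1/n)$. Taking $a=\max\{1,t\}$ completes the proof.

\end{document}
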